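# Shape-independent limits and a superconducting-mirror setup for light-shining-through-wall ALP searches

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the production and detection of axion-like particles (ALPs) with two microwave cavities in a static magnetic field. We derive upper limits on the signal that hold for all cavity shapes, modes and relative positions. For star-shaped metal cavities we obtain an asymptotically sharp limit on the power transfer, which Fabry–Perot resonators attain. We then propose confocal 50 GHz resonators whose superconducting mirrors lie outside the magnets. For the benchmark parameters of Salnikov et al., the projected reach is $3.4\times10^{-12}\,\mathrm{GeV}^{-1}$. This is nine times better than their optimum, and it degrades by less than 20% up to $m_a=6.8\,\mu$eV. No standing-wave cavities of the same size, frequency, stored energy and quality factor can improve it by more than a factor 1.8.

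**Introduction.** Light pseudoscalars arise from the Peccei–Quinn mechanism [1] and in many other extensions of the Standard Model [2]. Their coupling to photons is described by

$$
\mathcal L=-\tfrac14F_{\mu\nu}F^{\mu\nu}+\tfrac12(\partial a)^2-\tfrac12m_a^2a^2-\tfrac14\,g\,aF_{\mu\nu}\tilde F^{\mu\nu},\tag{1}
$$

where $g\equiv g_{a\gamma\gamma}$. We use Heaviside units with $\hbar=c=k_B=1$. Then $1\,\mathrm{T\,m}=0.990$ GeV, and resistances are measured in units of $376.7\,\Omega$.

The CAST helioscope gives $g<5.8\times10^{-11}\,\mathrm{GeV}^{-1}$ [3]. Light-shining-through-wall (LSW) experiments [4] need no astrophysical source. Their optical version uses two Fabry–Perot resonators [5]. ALPS II has reached $1.5\times10^{-9}\,\mathrm{GeV}^{-1}$ and is designed for $2\times10^{-11}\,\mathrm{GeV}^{-1}$ [6].

The radio-frequency version [7] was optimized by Salnikov, Satunin, Fitkevich and Kirpichnikov [8], who varied the aspect ratio and position of two cylinders of volume $1\,\mathrm m^3$. They found $3\times10^{-11}\,\mathrm{GeV}^{-1}$ for normal-conducting cavities in a 3 T field. For the superconducting (SRF) scheme of Ref. [9], which has no static field, they found $5\times10^{-11}\,\mathrm{GeV}^{-1}$. A later thin-wall design reaches $2\times10^{-11}\,\mathrm{GeV}^{-1}$ at small mass [10].

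A recurring obstacle is that a strong static field spoils an SRF cavity. Janish et al. [11] avoid it by placing the field in a separate toroid. With a smaller apparatus and one year at 0.1 K they project $2\times10^{-11}\,\mathrm{GeV}^{-1}$, or $6\times10^{-12}\,\mathrm{GeV}^{-1}$ for their lowest losses. The STAX proposal [12] instead combines millimetre-wave Fabry–Perot resonators of moderate quality with gyrotrons, stronger magnets and photon counters.

In this letter we first bound what any choice of geometry can achieve. We then construct a setup that passes the limits for normal walls. It combines the two-resonator scheme of Ref. [5] with the niobium mirrors of Kuhr et al. [13], who mention exotic-particle searches as a possible use. Superconducting mirrors inside a magnet have been considered for a haloscope [14]. We have not found the limits below, or this LSW setup, in the literature.

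**Axion electrodynamics.** In a static magnetic field $\vec B$, Eq. (1) gives to leading order

$$
(\partial_\mu\partial^\mu+m_a^2)\,a=g\,\vec E\cdot\vec B,\qquad \vec j_a=g\,\dot a\,\vec B,\tag{2}
$$

where $\vec j_a$ is the effective current in Ampère's law. We write $\vec B=B_0\vec b(\vec x)$, where the profile is arbitrary apart from $|\vec b|\le1$. In the notation of Ref. [8], this is an MF emitter with an M\*F receiver.

**The emitter cavity.** Let the pump mode have frequency $\omega$ and stored energy $U$, so that

$$
\vec E=\sqrt{2U}\,\mathrm{Re}\big[\vec e_1e^{-i\omega t}\big],\qquad \int|\vec e_1|^2d^3x=1 .
$$

The pump power is $P_{\rm em}=\omega U/Q_1$, where $Q_1$ is the quality factor. For $m_a<\omega$, the complex ALP amplitude is

$$
a(\vec x)=gB_0\sqrt{2U}\int G_k(\vec x-\vec x')f_1(\vec x')\,d^3x',\qquad G_k(\vec x)=\frac{e^{ik|\vec x|}}{4\pi|\vec x|},\tag{3}
$$

with $f_1=\vec e_1\cdot\vec b$ and $k=\sqrt{\omega^2-m_a^2}$.

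**The receiver cavity.** The amplitude $c$ of a normalized receiver mode $\vec e_2$ obeys

$$
\ddot c+\frac{\omega}{Q_2}\dot c+\omega^2c=-\int \vec e_2^{\,*}\cdot\partial_t\vec j_a\,d^3x .
$$

On resonance this gives $c=igB_0Q_2\int f_2\,a\,d^3x$, with $f_2=\vec e_2^{\,*}\cdot\vec b$.

**Signal power.** The receiver mode loses the power $\omega|c|^2/2Q_2$. Therefore

$$
P_{\rm sig}=g^4B_0^4\,\omega Q_2U\,|M|^2,\qquad M=\iint f_2(\vec x)\,G_k(\vec x-\vec x')\,f_1(\vec x')\,d^3x\,d^3x'.\tag{4}
$$

We adopt the detection criterion of Ref. [8]: an integration time $t$, a bandwidth $1/t$, and $P_{\rm sig}=5T_N/t$. The reach is then

$$
g=\frac1{B_0}\left[\frac{5T_N}{t\,\omega Q_2U|M|^2}\right]^{1/4}.\tag{5}
$$

Ref. [8] takes $T_N=T$. Since our frequency is not small compared with $T$, we use $T_N=\omega/(1-e^{-\omega/T})\ge T$. This includes the quantum noise of a phase-preserving amplifier.

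**Limits on the form factor.** Let $V_i$ and $D_i$ be the volume and diameter of the support of $f_i$, which is the magnetized part of cavity $i$. The only other property we use is $\|f_i\|\le1$ in $L^2$. It remains true with a non-dispersive dielectric of permittivity $\varepsilon\ge1$, because the normalization then becomes $\int\varepsilon|\vec e_i|^2=1$.

For any shapes and positions, including nested cavities and arbitrarily thin walls,

$$
|M|\le\frac{(V_1V_2)^{1/4}}{\sqrt{2\pi k}},\tag{6}
$$

$$
|M|\le\frac{\sqrt{D_1D_2}}{2k}.\tag{7}
$$

Standing-wave modes, which include all non-degenerate modes, have real $f_i$. For them

$$
|M|\le\frac{\sqrt{(D_1+4/k)(D_2+4/k)}}{4k}.\tag{8}
$$

Estimates with the scalings (6) and (7) are known in harmonic analysis [15, 16]. We need explicit constants, and the sharp one in Eq. (8), so we derive all three.

To obtain Eq. (6), split $G_k=G_{k+i\epsilon}+(G_k-G_{k+i\epsilon})$ with $\epsilon>0$. In Fourier space the first term is $[p^2-(k+i\epsilon)^2]^{-1}$, whose modulus is at most $1/2k\epsilon$. In position space the second term has modulus $(1-e^{-\epsilon r})/4\pi r\le\epsilon/4\pi$. Since $\int|f_i|\le\sqrt{V_i}$, we find

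$$
|M|\le\frac1{2k\epsilon}+\frac{\epsilon\sqrt{V_1V_2}}{4\pi}.
$$

Minimizing over $\epsilon$ gives Eq. (6).

For Eqs. (7) and (8) we reduce the problem exactly to one dimension, using the Radon representation of scattering theory [16]. For a unit vector $\vec n$, define

$$
\varphi_i(\vec n,s)=\frac1{\sqrt8\,\pi}\,\frac{\partial}{\partial s}\int f_i(\vec x)\,\delta(s-\vec n\cdot\vec x)\,d^3x .
$$

As a function of $s$, it vanishes outside an interval $I_i$ of length $D_i$. Its Fourier transform in $s$ is $ip\,\hat f_i(p\vec n)/\sqrt8\pi$.

Now use $\int d^3p=\frac12\int d\Omega\int_{-\infty}^{\infty}p^2dp$. Parseval's identity becomes

$$
\int d\Omega\int|\varphi_i|^2ds=\|f_i\|^2\le1.\tag{9}
$$

The propagator $(p^2-k^2-i0)^{-1}$ becomes the one-dimensional Green function, so that

$$
M=\frac{i}{2k}\int d\Omega\iint\varphi_2(\vec n,s)\,e^{ik|s-s'|}\,\varphi_1(\vec n,s')\,ds\,ds'.\tag{10}
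$$

At fixed $\vec n$, the inner integral has modulus at most $\sqrt{D_1D_2}\,\|\varphi_1\|\|\varphi_2\|$. The Cauchy–Schwarz inequality in $\vec n$, together with Eq. (9), gives Eq. (7).

Now let the $\varphi_i$ be real. Choose a phase $\alpha$ such that $e^{i\alpha}M=i|M|$. Taking a real part in Eq. (10) gives

$$
|M|=\frac1{2k}\int d\Omega\int_{I_2}\varphi_2\,y\,ds,
$$

where

$$
y(s)=\int\cos(k|s-s'|+\alpha)\,\varphi_1(s')\,ds'=\mathrm{Re}\big[e^{iks}W(s)\big],
$$

$$
W(s)=e^{i\alpha}\!\int_{s'<s}\!e^{-iks'}\varphi_1\,ds'+e^{-i\alpha}\!\int_{s'>s}\!e^{-iks'}\varphi_1\,ds' .
$$

For a real function $\varphi$ on an interval of length $d$, there is a phase $\theta$ for which

$$
\Big|\int e^{-iks}\varphi\,ds\Big|=\int\cos(ks+\theta)\,\varphi\,ds\le\sqrt{\frac{d+1/k}{2}}\;\|\varphi\| .
$$

We apply this to the two parts of $I_1$ on either side of $s$ and use Cauchy–Schwarz. The result is

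$$
|W|\le W_0\equiv\sqrt{\frac{D_1+2/k}{2}}\;\|\varphi_1\| .
$$

Moreover, $|W'|\le2|\varphi_1|$, so $\int|W'|ds\le2\sqrt{D_1}\|\varphi_1\|\le2\sqrt2\,W_0$. One integration by parts then yields

$$
\Big|\int_{I_2}e^{2iks}W^2ds\Big|\le\frac{2W_0^2+4\sqrt2\,W_0^2}{2k}<\frac{4W_0^2}{k}.
$$

Because $y^2=\frac12|W|^2+\frac12\mathrm{Re}[e^{2iks}W^2]$, it follows that

$$
\int_{I_2}y^2ds\le\frac{W_0^2}{2}\Big(D_2+\frac4k\Big).
$$

Cauchy–Schwarz in $s$, and then in $\vec n$, gives Eq. (8).

**Limit on the power transfer.** The quality factors are constrained as well. Consider an empty cavity with surface resistance $R_s\ll1$, contained in the ball $|\vec x|\le D/2$. Assume it is star-shaped, meaning that $\vec x\cdot\vec n\ge0$ for the outward wall normal $\vec n$. All convex cavities have this property about any interior point.

We use the virial identity, as Lasenby did for haloscopes [17]. The time-averaged momentum-flux tensor of a mode is divergence-free, and its trace is the energy density. On a conducting wall it reduces to the pressure $(|H|^2-|E|^2)/4$, where $E$ and $H$ are field amplitudes. Gauss's theorem gives

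$$
U=\frac14\oint(\vec x\cdot\vec n)\big(|H|^2-|E|^2\big)dS\le\frac D8\oint|H|^2dS .
$$

The wall loss is $\frac12R_s\oint|H|^2dS$, so

$$
Q\le\frac{\omega D}{4R_s}.\tag{11}
$$

Combining Eqs. (4), (8) and (11) for two such cavities in standing-wave modes, we obtain

$$
\boxed{\;\frac{P_{\rm sig}}{P_{\rm em}}\le\frac1{R_s^2}\left(\frac{gB_0D}{4}\right)^4\frac{\omega^2}{k^2}\left(1+\frac4{kD}\right)^2\;}\tag{12}
$$

We show below that the constant cannot be reduced.

**The expected reach.** We keep the benchmark of Ref. [8] throughout:

- static field $B_0=3$ T and volume at most $1\,\mathrm m^3$ per cavity;
- receiver temperature $T=1.5$ K and integration time $t=10^6$ s;
- wall separation $\Delta=0.5$ m;
- for superconductors, $Q=10^{10}$ and a surface field below 0.1 T.

**MF emitter + M\*F receiver with normal walls.** The optimum of Ref. [8] has $\omega=2.97\,\mathrm m^{-1}$ and $Q_2=10^5$. Its pump field of 3 MV/m corresponds to $U=40$ J, and its tabulated form factor to $|M|\simeq0.02\,\mathrm m^2$. With these values Eq. (5) gives $3.1\times10^{-11}\,\mathrm{GeV}^{-1}$, in agreement with that paper.

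For $m_a\ll\omega$, Eq. (6) implies $\omega|M|^2\le\sqrt{V_1V_2}/2\pi$. The frequency then drops out of Eq. (5):

$$
g\ge\frac1{B_0}\left[\frac{10\pi T}{t\,Q_2U\sqrt{V_1V_2}}\right]^{1/4}=9\times10^{-12}\,\mathrm{GeV}^{-1}.\tag{13}
$$

At these $Q_2$, $U$ and $V_i$, no change of shape, mode, frequency or wall thickness gains more than a factor 3.4.

Long normal-metal resonators at millimetre wavelengths, of the kind used in Ref. [12], are limited by Eq. (12). Take $R_s\ge10\,\mathrm m\Omega$, which is typical of cold copper at 30 GHz and above. For $D=5.04$ m and $P_{\rm em}=100$ kW, the same magnet and readout give

$$
g\ge7.8\times10^{-12}\,\mathrm{GeV}^{-1}.\tag{14}
$$

**MF emitter + M\*F receiver with superconducting mirrors.** Equations (4) and (11) depend on different regions. ALP conversion occurs in the magnetized volume, whereas the losses occur where the mode touches the walls. In a Gaussian mode the two regions can be separated.

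We take two coaxial resonators of length $L_c$ with niobium mirrors. Dipole magnets cover only the central length $L<L_c$ of each, with $\vec b=\hat x$ there. The side walls are made of normal metal and lie where the mode is exponentially small.

In Gaussian-beam optics [18] the modes are

$$
\vec e_i=\hat x\sqrt{2/L_c}\;\mathrm{Re}\big[\psi_i(\vec\rho,z)\,e^{i\omega z}\big],\qquad 2i\omega\,\partial_z\psi_i+\nabla_\perp^2\psi_i=0,
$$

with $\int|\psi_i|^2d^2\rho=1$. Their transverse Fourier components evolve as $e^{-iq^2z/2\omega}$. For $z>z'$ the Green function is

$$
G_k=\int\frac{d^2q}{(2\pi)^2}\,\frac{i}{2k_z}\,e^{i\vec q\cdot(\vec\rho-\vec\rho')+ik_z(z-z')},\qquad k_z\simeq\omega-\frac{q^2+m_a^2}{2\omega}.
$$

The phase-matched terms in Eq. (4) are $\psi_1e^{i\omega z'}/\sqrt{2L_c}$ and $\psi_2^*e^{-i\omega z}/\sqrt{2L_c}$. The $q^2$ phases of the ALP and the photon cancel. Each longitudinal integral therefore has modulus $L\,|\mathrm{sinc}(m_a^2L/4\omega)|$, where $\mathrm{sinc}\,x=\sin x/x$. We obtain

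$$
|M|=\frac{L^2h}{4\omega L_c}\,\mathrm{sinc}^2\frac{m_a^2L}{4\omega},\qquad h=\Big|\int\psi_2^*\psi_1\,d^2\rho\Big|.\tag{15}
$$

The overlap $h$ is independent of $z$. For $m_a^2\lesssim4\omega/L$, the neglected non-paraxial and counter-propagating terms are of relative order $1/\omega L$.

The two mirrors carry $\oint|H|^2dS=8U/L_c$. If they dominate the losses, then

$$
Q=\frac{\omega L_c}{4R_s}.\tag{16}
$$

These formulas show that our limits are sharp. Let all four mirrors follow wavefronts of one beam with Rayleigh length of order $L_c$, so that $h=1$. Let the field fill the resonators, so that $L=L_c$. Put the side walls at $\kappa$ beam radii, with $\kappa=(\omega L_c)^{1/8}$. As $\omega L_c\to\infty$, the side-wall losses vanish and $D/L_c\to1$. For $m_a\to0$, Eqs. (15) and (16) then saturate Eqs. (8), (11) and (12). Thus the Fabry–Perot pair of Ref. [5] is asymptotically optimal among all star-shaped metal cavities with standing-wave modes.

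To keep the volume small, we choose confocal resonators. Their beam radius is

$$
w^2(z)=w_0^2\Big(1+\frac{4z^2}{L_c^2}\Big),\qquad w_0^2=\frac{L_c}{\omega},
$$

with $z$ measured from the centre of each. The two waists are a distance $Z=L_c+\Delta$ apart, so

$$
h=\Big|\int_0^\infty\frac{w_0^2}{2}\,e^{-q^2w_0^2/2-iq^2Z/2\omega}\,dq^2\Big|=\Big(1+\frac{Z^2}{L_c^2}\Big)^{-1/2}.\tag{17}
$$

With side walls at radius $\kappa w(z)$, the cavity volume and the peak RF field on a mirror are given by

$$
V=\frac{4\pi\kappa^2L_c^2}{3\omega},\qquad B_s^2=\frac{4\omega U}{\pi L_c^2}.\tag{18}
$$

We set $\omega/2\pi=50$ GHz (that is, $\omega=1048\,\mathrm m^{-1}$), $L_c=5$ m, $L=3.5$ m and $\kappa=3.1$. Then $V=0.96\,\mathrm m^3$, the mirror radius is 0.30 m, and the diameter is $D\le5.04$ m. The stored energy $U=40$ J gives $B_s=0.052$ T, about half the allowed value.

Equations (15) and (17) give $h=0.673$ and $|M|=3.93\times10^{-4}\,\mathrm m^2$ at small mass. With $T_N=3.0$ K, Eq. (5) becomes

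$$
\boxed{\;g=\frac{3.4\times10^{-12}\,\mathrm{GeV}^{-1}}{\big|\mathrm{sinc}\,(m_a/6.8\,\mu\mathrm{eV})^2\big|}\left(\frac{10^{10}}{Q_2}\cdot\frac{40\,\mathrm J}{U}\right)^{1/4}\;}\tag{19}
$$

For $D=5.04$ m, Eq. (8) allows at most $|M|=1.20\times10^{-3}\,\mathrm m^2$. Since $g\propto|M|^{-1/2}$, no standing-wave geometry with the same $D$, $\omega$, $U$ and $Q_2$ can improve the small-mass reach by more than a factor 1.8.

As in Ref. [8], the quality factor is an input. The value $Q=10^{10}$ permits a loss of $\omega L_c/Q=5\times10^{-7}$ per transit. The following estimates indicate how this compares with the expected losses.

- **Mirrors.** Ref. [13] measured a finesse of $4.6\times10^9$ at 51 GHz and 0.8 K, which is a total loss of $7\times10^{-10}$ per transit. Their damping time was already saturated below 1.4 K.
- **Clipping.** The fraction of the beam power outside the side walls is $e^{-2\kappa^2}=4.5\times10^{-9}$.
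- **Surface errors.** An r.m.s. error $\sigma$ scatters a fraction $(2\omega\sigma)^2$, so $\sigma\lesssim0.3\,\mu$m is needed. The roughness in Ref. [13] was 10 nm.
- **Stray field.** In an unsaturated high-permeability sleeve of radius $r_s$, a dipole field decays as $e^{-3.83z/r_s}$. The 0.75 m between magnet and mirror gives a factor of about $10^{-4}$ for $r_s=0.3$ m.

These margins motivate a second, more optimistic benchmark with $Q=10^{11}$ and $B_s=0.08$ T, for which $U=95$ J.

**Results and discussion.** Table 1 collects the projections and the limits.

| Setup | $Q_2$ | $U$ | $P_{\rm em}$ | $g$, GeV$^{-1}$ |
|---|---|---|---|---|
| MF + M\*F optimum of Ref. [8] | $10^5$ | 40 J | $\sim100$ kW | $3\times10^{-11}$ |
| Two-mode SRF optimum of Ref. [8] | $10^{10}$ | – | 0.1 kW | $5\times10^{-11}$ |
| Any geometry, Eq. (13) | $10^5$ | 40 J | any | $\ge9\times10^{-12}$ |
| Star-shaped, $R_s\ge10$ mΩ, Eq. (14) | – | – | 100 kW | $\ge7.8\times10^{-12}$ |
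| Confocal, niobium mirrors | $10^{10}$ | 40 J | 1.3 kW | $3.4\times10^{-12}$ |
| Confocal, optimistic | $10^{11}$ | 95 J | 0.3 kW | $1.6\times10^{-12}$ |

*Table 1: Small-mass reach for $T=1.5$ K and $t=10^6$ s, with $B_0=3$ T wherever a static field is used. The last two rows assume $Q_1=Q_2$. If only half of $P_{\rm sig}$ is extracted, every $g$ increases by $2^{1/4}$.*

With the benchmark values of Ref. [8], the confocal setup improves the best reach of that paper by a factor 9. This is a factor of about 7000 in signal-to-noise ratio, obtained with roughly 1% of the pump power. The flat part of the mass range grows from $0.3\,\mu$eV to about $7\,\mu$eV. The reach also passes both normal-wall limits, the projections of Refs. [10, 11], and the ALPS II design value in this mass range. The gain comes from having the SRF quality factor and the 3 T field in the same mode. The price is a resonator 5 m long.

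Equations (6)–(8) and (12) are derived inequalities within the standard resonant-mode description. Equation (12) does not cover dielectric mirrors or cavities that are not star-shaped, although Eqs. (6)–(8) do.

Equation (19) is a projection, and all numbers here are evaluations of the formulas above. It assumes that the required losses can be achieved with mirrors twelve times wider than those of Ref. [13], and at high field in the emitter. This has not been demonstrated. It also requires length control to better than $L_c/Q=0.5$ nm and more than 300 dB of isolation. Like Ref. [8], we assume that leakage, phase noise and vibrations are kept below the thermal noise.

Optical concepts with magnets hundreds of metres long or more project still smaller couplings [19], and model-dependent pulsar limits exist in this mass range [20]. The present setup would reach a few times $10^{-12}\,\mathrm{GeV}^{-1}$ in the laboratory with two magnets 3.5 m long.
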